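\documentclass{amsart}
\usepackage{amssymb}
\title{The cohomology of $F_4(q)$ at $3$ and of $E_8(q)$ at $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Tate}{\widehat{\mathbb{H}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}

\begin{abstract}
We compute the mod $3$ cohomology of the finite Chevalley group $F_4(\F_q)$ for all $q$ prime to $3$, and the mod $5$ cohomology of $E_8(\F_q)$ for $q\equiv\pm1 \pmod 5$. We give the Poincar\'e series explicitly and describe the ring up to a filtration. The same series are those of the classifying spaces of the two loop groups. This completes the additive computation of the mod $\ell$ cohomology of simply connected finite Chevalley groups at all primes $\ell\geq5$ other than the characteristic.
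\end{abstract}

\maketitle

\section{Introduction}

Fix two different primes $p$ and $\ell$, a power $q$ of $p$, and a compact connected Lie group $G$ with maximal torus $T$. Let $G(\F_q)$ be the corresponding finite Chevalley group and $\mathcal{L}BG$ the free loop space of $BG$, which is the classifying space of the loop group. We put $k=\F_\ell$. Cohomology has coefficients in $k$ unless others are shown.

The problem of computing $H^*(BG(\F_q))$ goes back to Quillen, who solved it for general linear groups \cite{Q72}. It becomes a problem in homotopy theory through the following theorem; see \cite[Theorem 12.2]{F} and \cite[Theorem 1.4]{FM}.

\begin{theorem}[Friedlander, Friedlander--Mislin]\label{thm:fm}
Up to mod $\ell$ equivalence, $BG(\F_q)$ is the homotopy pullback of the two maps $(1,1),(1,\psi^q)\colon BG^\wedge_\ell\to BG^\wedge_\ell\times BG^\wedge_\ell$, where $\psi^q$ is the unstable Adams operation.
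\end{theorem}

Suppose that $G$ is simple and simply connected. If $H^*(BG)$ is a polynomial ring and $q\equiv1\pmod\ell$, the Eilenberg--Moore spectral sequence of this pullback collapses, and the Poincar\'e series of $BG(\F_q)$ is
\[
P_0(t)=\prod_i\frac{1+t^{2d_i-1}}{1-t^{2d_i}},
\]
where the $d_i$ are the degrees of the Weyl group. For $\ell$ odd, Broto and M\o ller \cite{BM} reduce other values of $q$ to this congruence by passing to an $\ell$-compact group. For $\ell\ge5$ these methods leave one case, namely $E_8$ at $\ell=5$ with $q\equiv\pm1\pmod 5$. At $\ell=3$ the smallest case left is $F_4$.

Tezuka asked whether $BG(\F_q)$ and $\mathcal{L}BG$ have the same cohomology when $q\equiv1\pmod\ell$ (modulo $4$ if $\ell=2$). Kameko \cite{K} proved that they do additively when $q=p^{ab}$, for a suitable $b$ and all $a\geq1$. Grodal and Lahtinen \cite{GL} proved it additively for many simply connected groups under Tezuka's congruence; our two cases are among their exceptions. These theorems compare the two cohomologies without computing either. Computations at torsion primes exist for some groups of small rank, mostly at the prime $2$ \cite{Kaji,Kl,KMN}. We know of none for $F_4$ at $3$ or for $E_8$ at $5$.

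From now on $(G,\ell)$ is $(F_4,3)$ or $(E_8,5)$, and $\rho=\ell+1$. The rank of $G$ is $2\ell-2$, and the degrees $d_i$ are
\[
2+j\rho\quad(0\le j\le\ell-2)\qquad\text{and}\qquad i\rho\quad(2\le i\le\ell).
\]
To state the answer, let six letters stand for the following powers of $t$.
\[
\begin{array}{c|cccccc}
 & r&\alpha&\beta&\eta&\Delta&\delta\\ \hline
F_4& t^{8}&t^{9}&t^{26}&t^{12}&t^{48}&t^{-5}\\
E_8& t^{12}&t^{13}&t^{62}&t^{40}&t^{240}&t^{-9}
\end{array}
\]
For $c\in\Z$ put $e_{2c}=\beta^c$ and $e_{2c+1}=\alpha\beta^c$, and let $\Theta_s=\sum_{i\ge s}e_i=(e_s+e_{s+1})/(1-\beta)$. Define
\begin{align*}
\tau_1&=\frac{\Delta}{(1-\Delta)(1-\eta^\ell)}\sum_{j=0}^{\ell-1}\ \sum_{n=j}^{j+\ell-1}r^n\eta^j\,(\Theta_{1-n}+\alpha\eta\,\Theta_{-n}),\\
\tau_2&=\frac{\Theta_1+\alpha\eta\,\Theta_0-r\delta}{1-\eta^\ell}+\frac{r^{\ell-1}(1+\delta)\,\Theta_0}{(1-r)(1-\eta)}\\
&\qquad+\frac1{1-\eta^\ell}\sum_{n=1}^{\ell-2}r^n\Bigl(\Theta_0\sum_{j=0}^n\eta^j+\delta\,\Theta_0\sum_{j=0}^{n-1}\eta^j+\alpha\eta^{n+1}\Theta_{-1}\Bigr).
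\end{align*}
Put $\tau_3=0$ for $F_4$, and for $E_8$ put
\[
\tau_3=\frac{t^{83}+t^{84}+t^{86}+t^{87}+t^{123}+t^{124}+t^{126}+t^{127}+t^{135}+t^{136}+t^{139}}{1-t^{200}}.
\]

\begin{theorem}\label{thm:main}
Let $q\equiv\pm1\pmod\ell$. Both $H^*(BG(\F_q))$ and $H^*(\mathcal{L}BG)$ have Poincar\'e series
\[
P_0(t)+(1+t^{-1})(\tau_1+\tau_2+\tau_3).
\]
\end{theorem}

For example, the mod $3$ Betti numbers of $F_4(\F_q)$ in degrees $0$ to $18$ are
\[
1,0,0,1,1,0,0,2,3,1,1,4,3,0,1,5,5,1,3.
\]

We deduce Theorem~\ref{thm:main} from an algebraic description of the cohomology ring. Consider the polynomials
\[
f(x)=x^\ell+a_1x^{\ell-1}+\dots+a_\ell,\qquad h(x)=h_0x^{\ell-2}+\dots+h_{\ell-2}.
\]
The additive group $\Ga$ acts on $B=k[a_1,\dots,a_\ell,h_0,\dots,h_{\ell-2}]$ by translating $x$. We give $a_i$ weight $i\rho$, $h_j$ weight $2+j\rho$, and the coordinate of $\Ga$ weight $\rho$. Let $\Omega$ be the algebra of differential forms of $B$, with $j$-forms in degree $-j$. Let $\iota$ be contraction with the vector field of the action, and $\kappa$ contraction with $\partial/\partial a_\ell$. Adjoin an invariant variable $r$ of weight $\rho$ and degree $0$, and put
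\[
K=(\Omega[r],\ r\iota+r^\ell\kappa).
\]
For a complex $M$ of graded $\Ga$-modules, $\HH^s(M)$ denotes the rational hypercohomology of $\Ga$. A class of weight $w$ in $\HH^s(M)$ has \emph{total degree} $s+2w$.

\begin{theorem}\label{thm:ring}
Let $q\equiv1\pmod\ell$. The ring $H^*(BG(\F_q))$ has a multiplicative filtration whose associated graded ring is $\HH^*(K)$, graded by total degree.
\end{theorem}

\begin{remark}
We do not solve the multiplicative extension problems. Nor do we treat $E_6$, $E_7$ and $E_8$ at the primes $2$ and $3$, so Quillen's problem is not settled here for those groups.
\end{remark}

Several ingredients are borrowed. The filtration comes from descent along $BT\to BG$, as in Kitchloo's work on the nil-Hecke ring \cite{Ki}, and is modelled on the even filtration of \cite{HRW}. The cohomology of monic polynomials under translation is familiar from higher real $K$-theory; see Hill \cite{Hill}. For $E_8$, the pair $(f,h)$ was suggested by the deformation $v^2=u^3+h(x)u+f(x)$ of the simple singularity. Lemma~\ref{lem:projective} is the infinitesimal form of a result of Almkvist and Fossum \cite{AF}. Lemma~\ref{lem:volume} is a case of the growth estimates that come from Quillen's stratification \cite{Q71,Lynn}.

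In Section~\ref{sec2} we obtain $B$ from the flag manifold and construct a spectral sequence. In Section~\ref{sec3} we prove Theorem~\ref{thm:ring}, assuming Lemma~\ref{lem:tate}. That lemma is proved in Section~\ref{sec4}, and Theorem~\ref{thm:main} in Section~\ref{sec5}.

\section{The ring $B$}\label{sec2}

We use three classical facts. See \cite{Kono,DZ} for the first two and \cite{Kac} for the third.
\begin{enumerate}
\item[(a)] $H^*(G)$ is the tensor product of $k[x_{2\rho}]/(x_{2\rho}^\ell)$ with an exterior algebra on classes of degrees $2w-1$, where $w=2+j\rho$ $(0\le j\le\ell-2)$ or $w=i\rho$ $(1\le i\le\ell-1)$. Here $x_{2\rho}=Q_0\mathcal{P}^1x_3$, and $Q_0$ is the Bockstein.
\item[(b)] For $1\le j\le \ell-2$, the antisymmetrized coproduct of $x_{3+2j\rho}$ contains $x_{2\rho}\otimes x_{3+2(j-1)\rho}$ with nonzero coefficient.
\item[(c)] The quotient of $H^*(G/T)$ by the ideal generated by $H^2(G/T)$ maps isomorphically onto $k[x_{2\rho}]/(x_{2\rho}^\ell)\subset H^*(G)$.
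\end{enumerate}

Let $X_n$ be the $(n+1)$-fold homotopy fibre product of $BT$ over $BG$. Put $S_n=H^*(X_n;\Z_{(\ell)})$ and $S=S_0$, with classes of degree $2w$ having weight $w$. The ring $S_1$ is finite free over $S$ on both sides, and $S_n=S_1\otimes_S\dots\otimes_SS_1$. Thus $\Spec S_1\rightrightarrows\Spec S$ is a finite flat groupoid. Let $\mathcal{X}$ be its quotient stack. We write $\boldsymbol{\alpha}_\ell$ for the Frobenius kernel of $\Ga$.

\begin{lemma}\label{lem:stack}
We have $\mathcal{X}=[\Spec\tilde B/\Ga]$, where $\tilde B$ is a polynomial ring over $\Z_{(\ell)}$ on generators of weights $\rho$ and $d_i$. The action is homogeneous, with the coordinate of $\Ga$ in weight $\rho$. Modulo $\ell$, the stabilizer of the origin is $\boldsymbol{\alpha}_\ell$.
\end{lemma}

\begin{proof}
Let $y_4$ generate $H^4(BG)$, and lift the restriction of $\mathcal{P}^1y_4$ to an element $\tilde y\in S$. The two images of $\tilde y$ in $S_1$ agree modulo $\ell$; write their difference as $\ell\gamma$. Since $S_2$ is torsion free, $\gamma$ is a $1$-cocycle.

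We claim that $\gamma$ restricts to a nonzero multiple of $x_{2\rho}$ on the fibre $G$ of $X_1\to BT\times BT$. Choose an integral cochain $c$ on $BG$ lifting $\mathcal{P}^1y_4$, with coboundary $\ell c'$. On $BT$ the cocycle $c'$ is the coboundary of some $c''$, and we may take $\tilde y=[c-\ell c'']$. Apply to $c'$ the prism operator of the homotopy between the two maps $X_1\to BG$. Up to sign and the two pullbacks of $c''$, the result represents $\gamma$. Hence $\gamma$ restricts on $G$ to the suspension of $\pm Q_0\mathcal{P}^1y_4$, as claimed.

The cocycle $\gamma$ defines a $\Ga$-torsor over $\mathcal{X}$. Its total space is the quotient of $\Spec S[u]$ by the groupoid $\Spec S_1[u]$, in which source and target send $u$ to $u$ and $u+\gamma$. By (c) and Nakayama's lemma, $S[u]\otimes S[u]\to S_1[u]$ is surjective. So this groupoid is a finite flat equivalence relation. By \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA}, the quotient is an affine scheme $\Spec\tilde B$, over which $S[u]$ is finite and faithfully flat.

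By flat descent, the connected graded ring $\tilde B/\ell$ is regular, hence polynomial. So $\tilde B$ is polynomial too. The fibre of $S[u]$ over the origin is $H^*(G/T;\Z_{(\ell)})$, and comparing Hilbert series gives the weights. Finally, the stabilizer of the origin is its automorphism group in $\mathcal{X}\otimes k$. This is $\Spec k[\gamma]/(\gamma^\ell)$ by (c).
\end{proof}

Put $\bar B=\tilde B/\ell$ and $R=C^*(BG)=\operatorname{Tot}C^*(X_\bullet)$. We regard cochains as $E_\infty$-algebras. Define
\[
\Fil_wR=\operatorname{Tot}\tau^{\le 2w}C^*(X_\bullet),\qquad w\ge0.
\]
This is an increasing multiplicative filtration. It is exhaustive, since $\Fil_wR\to R$ is an isomorphism on cohomology through degree $2w$. Its associated graded algebra is the totalization of $S_\bullet/\ell$, with weight $w$ shifted up by $2w$. Suppressing this shift, we have $\gr R=\RG(\Ga;\bar B)$.

We need a K\"unneth formula. Let $U=\Ga$ or $\Ga^2$ act on a connected graded ring $C$, the coordinates of $U$ having positive weight. If $M$ and $M'$ are complexes of equivariant $C$-modules with weights bounded below, then
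\begin{equation}\label{eq:kunneth}
\RG(U;M)\otimes_{\RG(U;C)}\RG(U;M')\simeq\RG(U;M\otimes^{\mathrm L}_CM').
\end{equation}
This is clear for $M=C$. In general, $U$ acts trivially on the lowest weight part $M_0$ of $M$, and the cone of $C\otimes M_0\to M$ begins in a higher weight. Induction proves \eqref{eq:kunneth} in each weight.

\begin{lemma}\label{lem:B}
There is a graded $\Ga$-equivariant isomorphism $\bar B\cong B$.
\end{lemma}

\begin{proof}
Let $D$ be the derivation defined by the action. Modulo $\ell$ it fixes the origin, so it acts on the indecomposables of $\bar B$. Generators of weight less than $\ell\rho$ vanish modulo $\ell$ on the orbit of the origin. The generator $a_\ell\in\tilde B$ of weight $\ell\rho$ can be normalized to restrict to $x^\ell$ on this orbit, where $x$ is the coordinate of $\Ga$.

Let $f(x)=x^\ell+a_1x^{\ell-1}+\dots+a_\ell$ be the translate of $a_\ell$ by $x$. The group acts on $f$ by translation, so $a_1$ restricts to $\ell x$ on the orbit of the origin. Every element of $\ell\tilde B$ and every decomposable element of weight $\rho$ restricts to a multiple of $\ell^2$. Hence $a_1$ is indecomposable in $\bar B$. Since $Da_{i+1}=(\ell-i)a_i$, all the $a_i$ are indecomposable.

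Let $h_{\ell-2}$ be a generator of weight $2+(\ell-2)\rho$, and let $h(x)$ be its translate by $x$. By weights, $h$ has degree at most $\ell-2$. It remains to show that the coefficients of $h$ are indecomposable. Equivalently, $D$ must be nonzero on the indecomposables of weight $2+j\rho$ for $1\le j\le\ell-2$.

The filtration of $R$ induces one of $C^*(G)=k\otimes_Rk$, compatible with the coproduct. By \eqref{eq:kunneth}, its associated graded algebra is the derived ring of functions on the loop group of $\mathcal{X}\otimes k$ at the origin. A Koszul resolution shows that this has cohomology
\[
k[x]/(x^\ell)\otimes\Lambda(V),
\]
where $V$ is spanned by the differentials of the generators other than $a_\ell$. Conjugation by $\boldsymbol{\alpha}_\ell$ acts on $V$ through the linear part of the action on $\bar B$. By (a), this Hopf algebra has the same dimension as $H^*(G)$, so it is $\gr H^*(G)$. Both have generators in the same degrees, at most one in each. Their antisymmetrized coproducts therefore agree on indecomposables. The component $V\to kx\otimes V$ of this map is $\pm D$, so (b) completes the proof.
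\end{proof}

\begin{proposition}\label{prop:ss}
Let $q\equiv1\pmod\ell$. There is a multiplicative spectral sequence with $E_1=\HH^*(K)$ converging to $H^*(BG(\F_q))$. The differential $d_c$ lowers weight by $c$ and raises $s$ by $2c+1$. It vanishes unless $\ell-1$ divides $c$.
\end{proposition}

\begin{proof}
Work with $\ell$-completed spaces. For $u\in\Z_\ell^\times$, the operation $\psi^u$ and multiplication by $u$ on $BT$ give a self-equivalence $\Psi^u$ of the arrow $BT\to BG$. Self-equivalences of $BG$ are determined up to homotopy by their restrictions to $BT$ \cite{JMO}. The component of $\operatorname{Map}(BT,BG)$ containing the inclusion is $BT$ \cite{No}, which is simply connected. Hence the $\Psi^u$ commute up to homotopy as self-maps of the arrow.

Each $\Psi^u$ acts on the filtered algebra $R$. On $H^{2w}(X_n;\Z_\ell)$ it is multiplication by $u^w$, because this cohomology is torsion free and is rationally generated in degree $2$. In particular $\Psi^q$ is the identity of the cosimplicial ring $S_\bullet/\ell$.

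By Theorem~\ref{thm:fm} and the Eilenberg--Moore theorem,
\[
C^*(BG(\F_q))\simeq R\otimes_{R\otimes R}R,
\]
where one of the two structure maps is twisted by $\psi^q$. Give the right side the tensor product filtration. It is exhaustive and bounded below, so its spectral sequence converges. The associated graded algebra is the untwisted tensor product $\gr R\otimes_{\gr R\otimes\gr R}\gr R$.

Let $B[r]$ be the ring of functions on $\Ga\times\Spec B$, regarded as a $B\otimes B$-module through projection and action. Then $\gr R=\RG(\Ga^2;B[r])$. By \eqref{eq:kunneth} and Shapiro's lemma, the associated graded algebra is $\RG(\Ga;B\otimes^{\mathrm L}_{B\otimes B}B[r])$. The coefficient complex is the Koszul complex on the coefficients of
\[
f(x+r)-f(x)\qquad\text{and}\qquad h(x+r)-h(x).
\]
These two polynomials are obtained from $rf'+r^\ell$ and $rh'$ by applying the equivariant automorphism $\sum_{j=0}^{\ell-2}(r\,d/dx)^j/(j+1)!$. So the Koszul complex is isomorphic to $K$.

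Finally let $u$ be a primitive $(\ell-1)$st root of unity. A homotopy $\Psi^u\Psi^q\simeq\Psi^q\Psi^u$ gives an automorphism of the filtered tensor product. It acts on weight $w$ in $E_1$ by $u^w$, and this proves the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:ring}}\label{sec3}

For $1\le i\le\ell$, let $V_i$ be the $\Ga$-module of polynomials of degree less than $i$. The exact sequence
\[
0\to k\to V_\ell\xrightarrow{d/dx}V_\ell\to k\to0
\]
defines a class $\beta\in\HH^2(k)$ of weight $\ell\rho$. Put $\Tate^*(M)=\HH^*(M)[\beta^{-1}]$ and $P=k[a_1,\dots,a_\ell]$. From now on, modules are graded and equivariant, have weights bounded below, and are finite dimensional in each weight.

Let $\Delta$ and $N$ be the norms of $f'(x)$ and $h(x)$ from $B[x]/(f)$ to $B$. They are invariants of weights $\ell(\ell^2-1)$ and $\ell^2(\ell-1)$.

\begin{lemma}\label{lem:tate}
\ 
\begin{enumerate}
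\item Let $M$ be a bounded complex of $P$-modules in degrees $\le-n$. Then $\HH^s(M)\to\Tate^s(M)$ is bijective for $s>-n$ and surjective for $s=-n$.
\item $\Tate^*(K)$ is free of rank $8\ell^3$ over $k[\beta^{\pm1},\Delta,N]$, on homogeneous generators.
\end{enumerate}
\end{lemma}

For a graded vector space $M$, put
\[
v(M)=\liminf_{t\to1^-}\,(1-t)^3\sum_i t^i\dim M^i.
\]
Write $\Gamma=G(\F_q)$, with $q\equiv1\pmod\ell$. Let $H^{+}\subset H^*(B\Gamma)$ be the sum of the subspaces $\Fil_wH^n(B\Gamma)$ with $n-2w\ge1$. Its associated graded space is the part $s\ge1$ of $E_\infty$.

\begin{lemma}\label{lem:volume}
We have $v(H^+)\ge\ell^3/|SL_3(\F_\ell)|$.
\end{lemma}

\begin{proof}
The algebraic group $\mathbf G=G(\overline{\F}_p)$ has a unique conjugacy class of non-toral elementary abelian $\ell$-subgroups $E$. They have rank $3$, and satisfy $C_{\mathbf G}(E)=E$ and $N_{\mathbf G}(E)/E\cong SL_3(\F_\ell)$. The same holds for $G$; see \cite{Gr} and \cite[Section 8]{AGMV}.

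Here is such a subgroup. The group $\mathbf G$ has an element of order $\ell$ with centralizer $(SL_\ell\times SL_\ell)/\langle(\zeta,\zeta^c)\rangle$, where $\zeta$ is a primitive $\ell$th root of unity and $c$ is prime to $\ell$. Let $g_1=\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$, and let $g_2$ be the cyclic permutation matrix. Then $E$ is generated by the centre of this centralizer and the images of $(g_1,g_1^c)$ and $(g_2,g_2)$. Since $\zeta\in\F_q$, we have $E\subset\Gamma$. The construction works over $\Z[1/\ell,\zeta]$, so the comparison of \cite{FM} matches $E$ with the non-toral subgroup of $G$.

By Lang's theorem, the homomorphisms $E\to\Gamma$ that are $\mathbf G$-conjugate to the inclusion form $|E|=\ell^3$ classes under $\Gamma$. The group $SL_3(\F_\ell)$ permutes these classes. Its orbits correspond to pairwise non-conjugate subgroups $E_i\subset\Gamma$, and the stabilizers are the groups $W_i=N_\Gamma(E_i)/E_i$. Therefore
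\[
\sum_i\frac1{|W_i|}=\frac{\ell^3}{|SL_3(\F_\ell)|}.
\]

Let $\epsilon_i\in H^*(BE_i)$ be the product of the nonzero elements of $Q_0H^1(BE_i)$. It is $W_i$-invariant and restricts to zero on every proper subgroup. By the double coset formula, the transfer of $\epsilon_iu$ to $\Gamma$ restricts to $\epsilon_i\sum_{w\in W_i}wu$ on $E_i$, and to zero on the other $E_j$. The group $W_i$ acts faithfully on the polynomial subring of $H^*(BE_i)$. By Galois theory for its fraction field, these traces span a graded space with $v=1/|W_i|$. So the image $I$ of $H^*(B\Gamma)$ in $\bigoplus_iH^*(BE_i)$ satisfies $v(I)\ge\ell^3/|SL_3(\F_\ell)|$.

By Quillen's $F$-isomorphism theorem \cite{Q71}, some class $b\in H^{2m}(BG)$ restricts to zero on $T$, and on $E$ to a power of the product just defined. It is thus a non-zero-divisor on each $H^*(BE_i)$. The quotient $H^{2m}(BG)/\Fil_{m-1}$ embeds in $H^{2m}(BT)$, so $b\in\Fil_{m-1}$. Multiplication by $b$ therefore raises $n-2w$ by at least $2$. As $s$ is bounded below in $E_1$, we have $b^cH^*(B\Gamma)\subset H^+$ for large $c$. Hence $v(H^+)\ge v(b^cI)=v(I)$.
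\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
We show that the spectral sequence of Proposition~\ref{prop:ss} collapses. The ring $B$ has $2\ell-1$ generators, and the differential of $K$ is injective on top forms. So $\HH^s(K)=0$ for $s<2-2\ell$. A nonzero differential raises $s$ by at least $2\ell-1$. Its image therefore lies in the part $E_1^+$ where $s\ge1$.

By Lemma~\ref{lem:tate}, $E_1^+$ is free of rank $8\ell^3$ over $k[\beta,\Delta,N]$. The total degrees of $\beta$, $\Delta$ and $N$ are $2(\ell^2+\ell+1)$, $2\ell(\ell^2-1)$ and $2\ell^2(\ell-1)$. Their product is $8\,|SL_3(\F_\ell)|$. Hence
\[
v(E_1^+)=\ell^3/|SL_3(\F_\ell)|,
\]
and here the lower limit is a limit.

Suppose that $d_c$ is the first nonzero differential. It is a derivation of $E_1$, so it is linear over $k[\beta^\ell,\Delta^\ell,N^\ell]$. Its image is a nonzero submodule of a free module over this ring, and so has $v>0$. It follows that $v(H^+)<v(E_1^+)$, contrary to Lemma~\ref{lem:volume}.
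\end{proof}

\section{Proof of Lemma~\ref{lem:tate}}\label{sec4}

Modules over $\boldsymbol{\alpha}_\ell$ are modules over $k[D]/(D^\ell)$. Let $\alpha,\lambda\in\HH^1(k)$ be the classes of the identity and the Frobenius endomorphisms of $\Ga$. Their weights are $\rho$ and $\ell\rho$. We have $H^*(\boldsymbol{\alpha}_\ell;k)=\Lambda(\alpha)\otimes k[\beta]$.

\begin{lemma}\label{lem:projective}
Let $\eta\in V_{\ell-1}$ be a polynomial of degree $\ell-2$. The following $\boldsymbol{\alpha}_\ell$-modules are projective: $\Lambda^jV_\ell$ for $0<j<\ell$, and $S^jV_{\ell-1}/\eta^\ell S^{j-\ell}V_{\ell-1}$ for $j\ge2$.
\end{lemma}

\begin{proof}
Identify $V_\ell$ with $k[x]/(x^\ell)$. Let $D=d/dx$ and let $X$ be multiplication by $x$. Extend both as derivations to the $j$th exterior or symmetric power. There $[D,X]=j$ and $D^\ell=0$. If $\ell\nmid j$, the module is $\bigoplus_{i<\ell}X^i\ker D$, and hence is projective.

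Suppose $\ell\mid j$. The $\ell-1$ middle terms of the exact Koszul complex
\[
0\to\Lambda^\ell V_\ell\otimes S^{j-\ell}V_\ell\to\dots\to V_\ell\otimes S^{j-1}V_\ell\to S^jV_\ell\to0
\]
are projective. Since $\ell-1$ is even, induction shows that $S^jV_\ell$ is the sum of $k$ and a projective module. Lift $\eta$ to $\tilde\eta\in V_\ell$ along $d/dx\colon V_\ell\to V_{\ell-1}$. The invariant $\tilde\eta^{\,j}$ spans a trivial summand, split off by the leading coefficient map $V_\ell\to k$.

Thus $U_j=S^jV_\ell/\tilde\eta^{\,\ell}S^{j-\ell}V_\ell$ is projective for all $j\ge1$. The second module in the statement is the cokernel of the injection $U_{j-1}\to U_j$ given by multiplication with the invariant vector of $V_\ell$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $\mathcal V$ be a $P$-module, free of finite rank, whose fibre at the origin is projective over $\boldsymbol{\alpha}_\ell$. Then $\HH^i(\mathcal V\otimes_PM)=0$ for every $P$-module $M$ and every $i>0$.
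\end{lemma}

\begin{proof}
The ideal $J=(a_1,\dots,a_{\ell-1})$ is invariant, and $P/J$ is the ring of functions on $\Ga/\boldsymbol{\alpha}_\ell$. So the cohomology of a $P/J$-module is the $\boldsymbol{\alpha}_\ell$-cohomology of its fibre at the origin. Apply this to the quotients of the $J$-adic filtration, which is finite in each weight.
\end{proof}

Take $\mathcal V=P\otimes V_\ell$ and use the sequence defining $\beta$. We find that $\beta\colon\HH^i(M)\to\HH^{i+2}(M)$ is bijective for $i>0$ and surjective for $i=0$. This proves part (1) of Lemma~\ref{lem:tate}. We prove part (2) in four steps.

\smallskip
\noindent\emph{Step 1: the ring $\Tate^*(P)$.}
The $J$-adic spectral sequence starts from the Tate cohomology of $\boldsymbol{\alpha}_\ell$ with coefficients in $S(J/J^2)$, and $J/J^2\cong V_{\ell-1}$ at the origin. By Lemma~\ref{lem:projective}, this is free over $\Lambda(\alpha)\otimes k[\beta^{\pm1},a_{\ell-1}^\ell]$ on two classes. They are $1$ and the class of the extension $0\to V_{\ell-1}\to V_\ell\to k\to0$.

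The element $a_{\ell-1}^\ell$ is the leading term of $\Delta$. The coboundary of $a_\ell$ is $x^\ell+\sum_{i<\ell}a_ix^{\ell-i}$, so the extension class is the leading term of $\pm\lambda$. Hence the spectral sequence collapses, and
\begin{equation}\label{eq:P}
\Tate^*(P)=k[\beta^{\pm1},\Delta]\otimes\Lambda(\alpha,\lambda).
\end{equation}

\smallskip
\noindent\emph{Step 2: the modules of forms.}
Say that a $P$-module $M$ is \emph{based} on classes $u_i\in\Tate^*(M)$ if $\Tate^*(M\otimes_PM')=\bigoplus_iu_i\Tate^*(M')$ for all $M'$. The $h_j$ span a copy of $V_{\ell-1}$, and so do the $dh_j$. Put $\eta=h_{\ell-2}$, and let $w_0=\ell(\ell-1)$ be its weight. Apply Lemmas~\ref{lem:projective} and~\ref{lem:acyclic} to the sequences
\[
0\to\Lambda^jV_{\ell-1}\to\Lambda^jV_\ell\to\Lambda^{j-1}V_{\ell-1}\to0.
\]
They show that, for $0\le j\le\ell-1$, the module $P\otimes\Lambda^j\langle dh_i\rangle$ is based on one class $y_j$ of cohomological degree $j$ and weight $j(w_0+\rho)$.

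Likewise $P\otimes\langle h_i\rangle$ is based on a class $\xi$ of degree $1$ and weight $w_0+\rho$. The norm $N$ is monic of degree $\ell$ in $\eta$ and reduces to $\eta^\ell$ at the origin of $\Spec P$. The same two lemmas now show that $B$ is based on the classes $N^c$ and $N^c\xi$, $c\geq0$. The $da_i$ span a copy of $V_\ell$, so $P\otimes\Lambda\langle da_i\rangle$ is based on $1$ and $\omega=da_1\cdots da_\ell$.

Filter the complexes $K$, $K_0=(\Omega[r],r\iota)$ and $L=(\Omega,\iota)$ by form degree. We call the resulting spectral sequences for $\Tate^*$ the \emph{column} spectral sequences. For $K$ and $K_0$ the first page is free over $\Tate^*(P)[r,N]$ on
\[
y_j,\quad \xi y_j,\quad \omega y_j,\quad\omega\xi y_j\qquad(0\le j\le\ell-1).
\]
For $L$ the same holds without $r$.

\smallskip
\noindent\emph{Step 3: the variables $h_j$.}
Let $L''\subset L$ be the subcomplex $B\otimes\Lambda\langle dh_i\rangle$. We have $\iota(dh_0)=0$, and $\iota(dh_j)$ is a nonzero multiple of $h_{j-1}$ for $j\geq1$. So the cohomology of $L''$ is $P[\eta]\otimes\Lambda(dh_0)$, where $\eta$ and $dh_0$ are invariant.

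Consider the hypercohomology spectral sequence that starts from these cohomology modules. The only possible differential on a generator sends $\eta$ to $c\,dh_0$, with $c\in\HH^2(P)$ of weight $(\ell-1)\rho$. By \eqref{eq:P}, $c=0$. So in each positive degree in the $h_i$ and $dh_i$, the module $\Tate^*(L'')$ is free of rank $2$ over $\Tate^*(P)$. By Step 2, so is the first page of the column spectral sequence of $L''$. This page is free over $k[\beta^{\pm1},\Delta]$, so equality of ranks forces it to collapse.

The complex $(L''[r],r\iota)$ is a direct sum of truncations of $L''$ by form degree. Hence its column spectral sequence collapses as well. Thus $N$, $\xi$ and the $y_j$ are permanent cycles for $K$, $K_0$ and $L$.

\smallskip
\noindent\emph{Step 4: the variables $a_i$.}
Consider the subcomplexes of forms in the $a_i$ alone. Their column spectral sequences have only two columns, in form degrees $0$ and $\ell$. The only differential sends $\omega$ to $\beta^{(1-\ell)/2}g$ for some $g$ of degree $0$.

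In the case of $L$, the element $g$ lies in $\Tate^0(P)$ and has the weight of $\Delta$. By \eqref{eq:P} it is a multiple of $\Delta$. It is nonzero, because the subcomplex has cohomology $k[a_\ell]\otimes\Lambda(da_1)$, whose $\Tate^*$ is finite over $k[\beta^{\pm1}]$. So, up to a scalar, $g=\Delta$ for $L$ and $g=r^\ell\Delta$ for $K_0$.

In the case of $K$, the element $g\in\Tate^0(P)[r]$ has weight $\ell^2\rho$. Modulo $J$ the differential of the subcomplex is $r^\ell\kappa$, which is exact once $r$ is inverted. Hence the coefficient of $r^{\ell^2}$ in $g$ is nonzero, and up to a scalar $g$ is monic of degree $\ell^2$ in $r$.

In all three cases $g$ is a non-zero-divisor. By multiplicativity, the first differential of the full column spectral sequence is $\omega u\mapsto\beta^{(1-\ell)/2}gu$. The next page is spanned by permanent cycles. For $K$ and $K_0$ the last page is therefore
\begin{equation}\label{eq:tateK}
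\bigl(\Tate^*(P)[r]/(g)\bigr)[N]\otimes\langle y_j,\ \xi y_j: 0\le j\le\ell-1\rangle .
\end{equation}
For $L$ it is the same without $r$. In the case of $K$, this is free of rank $4\cdot\ell^2\cdot2\ell$ over $k[\beta^{\pm1},\Delta,N]$. This completes the proof of Lemma~\ref{lem:tate}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec5}

We must compute the Poincar\'e series of $\HH^*(K)$. Regrade $L$ by lowering the weight of each $j$-form by $j\rho$, so that $\iota$ preserves weight. Let $L_n\subset L$ consist of the forms of degree at most $n$. Then $K_0=\bigoplus_{n\ge0}r^nL_n$, where $r^n$ shifts weight by $n\rho$.

Put $A^+=\HH^*(L)$ and $A=\Tate^*(L)$. Let $F_n$ and $I_n$ be the image and the kernel of $\Tate^*(L_n)\to A$.

\begin{lemma}\label{lem:A}
Let $\delta$ be a suitable nonzero multiple of $dh_0$.
\begin{enumerate}
\item $A^+=k[\beta,\eta]\otimes\Lambda(\alpha,da_1,\delta)$ and $A=A^+[\beta^{-1}]$. We may normalize $\xi$ so that $\xi=\alpha\eta+\beta\delta$ in $A$.
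\item $F_n$ is free over $k[\beta^{\pm1},\eta^\ell]\otimes\Lambda(\alpha,da_1)$ on the $\eta^j$ and $\xi\eta^j$ with $0\le j\le\min(n,\ell-1)$. In particular $F_n=A$ for $n\ge\ell-1$.
\item As a bigraded space, $I_n$ is isomorphic to the free module over $k[\beta^{\pm1},\Delta,N]\otimes\Lambda(\alpha,da_1)$ on the $\Delta y_j$ and $\Delta\xi y_j$ with $0\le j\le\ell-1$ and $n-\ell<j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology of $L$ is $k[a_\ell,\eta]\otimes\Lambda(da_1,dh_0)$, and $\HH^*(k[a_\ell])=\Lambda(\alpha)\otimes k[\beta]$. The class $\eta$ survives in the hypercohomology spectral sequence by Step 3 above, and $da_1$ and $dh_0$ are invariant cycles. This gives $A^+$ and $A$.

The ring $A$ is graded by $s$, by weight, and by degree in the $h_i$ and $dh_i$. These gradings force $y_j$, $N$ and $\lambda$ to represent multiples of $\eta^j$, $\eta^\ell$ and $\beta\,da_1$. They also force $\xi=c_1\alpha\eta+c_2\beta\,dh_0$. The three multiples and $c_2$ are nonzero, since by \eqref{eq:tateK} these classes generate $A$. The scalar $c_1$ is nonzero because the extension defining $\xi$ pushes out along $V_{\ell-1}\to k$ to the nonsplit extension $V_2$, whose class is $\alpha$. This proves (1).

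The column spectral sequence of $L_n$ is the truncation of that of $L$. In it, the multiples of $\Delta y_j$ and $\Delta\xi y_j$ are killed precisely when $j+\ell\le n$. This gives (2) and (3).
\end{proof}

\begin{lemma}\label{lem:truncation}
For $s>-n$ there is an isomorphism of weight-graded spaces
\[
\HH^s(L_n)\cong I_n^s\oplus(F_n\cap A^+)^s\oplus\bigl(A/(F_n+A^+)\bigr)^{s-1}.
\]
If also $n\ge\ell-1$, then $\HH^s(L_n)\to\Tate^s(L_n)$ is injective.
\end{lemma}

\begin{proof}
Let $\HH_-^*(M)$ be the cohomology of the cone of $\RG(\Ga;M)\to\RG(\Ga;M)[\beta^{-1}]$. The complex $L/L_n$ lies in degrees $\le-n-1$. By Lemma~\ref{lem:tate}(1), $\HH_-^s(L/L_n)=0$ for $s\ge-n-1$. Hence $\HH^s_-(L_n)=\HH^s_-(L)=(A/A^+)^s$ for $s\ge-n$. Both assertions now follow from the exact sequence
\[
\Tate^{s-1}(L_n)\to(A/A^+)^{s-1}\to\HH^s(L_n)\to\Tate^s(L_n)\to(A/A^+)^s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:K0}
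$\HH^*(K)\cong\HH^*(K_0)$ as bigraded vector spaces.
\end{lemma}

\begin{proof}
Filter $K$ by the sum $n$ of the form degree and the degree in $r$. The term $r\iota$ preserves $n$, and $r^\ell\kappa$ raises it by $\ell-1$. We obtain a spectral sequence from $\bigoplus_n r^n\HH^*(L_n)$ to $\HH^*(K)$. It collapses after $\beta$ is inverted, since by \eqref{eq:tateK} the spaces $\Tate^*(K)$ and $\Tate^*(K_0)$ have equal dimensions in each bidegree.

Consider a first nonzero differential. It maps $\HH^s(L_n)$ to $\HH^{s+1}(L_{n'})$, where $s\ge-n$ and $n'\ge n+\ell-1$. By Lemma~\ref{lem:truncation}, the target injects into $\Tate^{s+1}(L_{n'})$. So the differential vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:truncation} gives $\HH^s(L_n)$ for $s>-n$. The remaining group $\HH^{-n}(L_n)$ is determined by the Euler characteristic. Write $[M]=\sum_wt^{2w}\dim M_w$. For a $\Ga$-module $M$, the normalized cochain complex gives $\sum_i(-1)^i[\HH^i(M)]=(1-t^{2\rho})[M]$. So, with the original weights on $\Omega^j$, the Euler characteristic of $r^nL_n$ is
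\[
\chi_n=(1-t^{2\rho})\sum_{j\le n}(-1)^jt^{2\rho(n-j)}[\Omega^j].
\]
The Poincar\'e series of $r^n\HH^*(L_n)$ is thus
\begin{equation}\label{eq:euler}
(-t)^{-n}\chi_n+t^{2n\rho}\sum_{s>-n}\bigl(t^s-(-1)^{s+n}t^{-n}\bigr)[\HH^s(L_n)].
\end{equation}
The first terms sum to
\[
\sum_n(-t)^{-n}\chi_n=\frac{1-t^{2\rho}}{1+t^{2\rho-1}}\sum_jt^{-j}[\Omega^j]=P_0(t).
\]

Each of the three spaces in Lemma~\ref{lem:truncation} is of the form $M\otimes\Lambda(da_1)$, and $da_1$ has degree $-1$ and weight $0$. Consider a pair $u$, $u\,da_1$, where $u$ has weight $w$ and contributes to $\HH^s(L_n)$. In the second term of \eqref{eq:euler}, the pair contributes $(1+t^{-1})t^{s+2w+2n\rho}$ if $s>-n$, and nothing otherwise. We may therefore omit $da_1$, count the classes with $s>-n$, and multiply by $1+t^{-1}$.

The total degrees of $r,\alpha,\beta,\eta,\Delta,\delta$ are the exponents in the table of the introduction. Those of $\xi$, $y_j$ and $N$ are the total degrees of $\alpha\eta$, $\eta^j$ and $\eta^\ell$. The classes $e_i$ form a basis of $k[\beta^{\pm1}]\otimes\Lambda(\alpha)$, and $e_i$ has $s=i$. The classes $\eta$, $y_j$, $N$ and $\Delta$ have $s=0$, while $\xi$ has $s=1$ and $\delta$ has $s=-1$. By Lemma~\ref{lem:A}(3), the spaces $I_n$ contribute $\tau_1$.

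For $n\ge\ell-1$ we have $F_n=A$. The other two spaces then contribute $r^n(1+\delta)\Theta_0/(1-\eta)$.

Let $n\le\ell-2$. In degree $0$ in the $h_i$ and $dh_i$ we have $F_n=A$. In degree $m\ge1$, the space $A$ has basis $e_i\eta^m$, $e_i\eta^{m-1}\delta$. Let $\bar m\in\{1,\dots,\ell\}$ be congruent to $m$ modulo $\ell$. Lemma~\ref{lem:A} gives the following bases.
\[
\begin{array}{l|l|l}
 & F_n\cap A^+ & A/(F_n+A^+)\\ \hline
\bar m\le n & e_i\eta^m,\ e_i\eta^{m-1}\delta\ \ (i\ge0) & \text{none}\\
\bar m=n+1 & e_i\xi\eta^{m-1}\ \ (i\ge-1) & e_i\eta^m\ \ (i\le-2)\\
n+1<\bar m<\ell & \text{none} & e_i\eta^m,\ e_i\eta^{m-1}\delta\ \ (i\le-1)\\
\bar m=\ell & e_i\eta^m\ \ (i\ge0) & e_i\eta^{m-1}\delta\ \ (i\le-1)
\end{array}
\]
Counting the classes of $F_n\cap A^+$ with $s>-n$, for all $n$, gives $\tau_2$. Its term $-r\delta$ removes the class $e_0\delta$, which has $s=-1$, when $n=1$.

In the last column we must count the classes with $s\ge-n$, each multiplied by $tr^n$. For $\ell=3$ there are none. For $\ell=5$ they are the products of the powers of $\eta^5$ with the following classes.
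\[
\begin{array}{ll}
n=1:& e_{-1}\eta^3,\ e_{-1}\eta^4;\\
n=2:& e_{-2}\eta^3,\ e_{-2}\eta^4,\ e_{-1}\eta^4,\ e_{-1}\eta^3\delta,\ e_{-1}\eta^4\delta;\\
n=3:& e_{-3}\eta^4,\ e_{-2}\eta^4,\ e_{-2}\eta^4\delta,\ e_{-1}\eta^4\delta.
\end{array}
\]
They contribute $\tau_3$. Together with Lemma~\ref{lem:K0} and Theorem~\ref{thm:ring}, this proves the formula for $G(\F_q)$ when $q\equiv1\pmod\ell$.

Suppose $q\equiv-1\pmod\ell$. Choose a prime $q'$ generating the same closed subgroup of $\Z_\ell^\times$ as $-q$. The Weyl group contains $-1$, so $G(\F_q)$ and $G(\F_{q'})$ have equivalent $\ell$-fusion systems by \cite[Theorem A]{BMO}. Their cohomology rings are therefore isomorphic, and $q'\equiv1\pmod\ell$.

Finally, Kameko's theorem \cite{K} provides a $q\equiv1\pmod\ell$ for which $H^*(BG(\F_q))$ and $H^*(\mathcal{L}BG)$ are additively isomorphic. This gives the formula for $\mathcal{L}BG$.
\end{proof}

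\end{document}
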